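\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{ytableau}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\on}{\theta^{\mathrm{on}}}
\newcommand{\out}{\theta^{\mathrm{out}}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}

\begin{document}

\title{Indecomposability, K{\aa}hrstr\"om's condition and Kostant's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a simple module in the principal block of the BGG category $\cO$ for $\mathfrak{sl}_{n}(\mathbb{C})$. If $L$ is Kostant positive, then the non-zero images of $L$ under the indecomposable projective functors are indecomposable and pairwise non-isomorphic. The converse was published by Ko, Mazorchuk and Mr{\dj}en, but its proof was recently found to have a gap. We show that the converse is false for every $n\geq 10$. The counterexamples come from an explicit two-parameter family of permutations, for which Kostant's problem fails because of a homomorphism of degree one.
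\end{abstract}

\maketitle

{\bf Keywords:} Kostant's Problem, Projective Functors, Type $A$. \\
{\bf Mathematics Subject Classification 2010:} Primary 17B10; Secondary 05E10

\section{Introduction}

To each permutation $w\in\Sn_{n}$ corresponds a simple highest weight module $L(w)$ in the principal block of the BGG category $\cO$ for $\mathfrak{sl}_{n}$. \emph{Kostant's problem}, see \cite{Jo80}, asks whether every adjointly finite linear endomorphism of $L(w)$ comes from the universal enveloping algebra. When it does, $w$ is called \emph{Kostant positive}. No general description of these permutations is known.

Recent work on the problem goes through the indecomposable projective functors $\theta_{x}$, which supply two necessary conditions for positivity. The first is that each $\theta_{x}L(w)$ is indecomposable or zero, as in the Indecomposability Conjecture of \cite{KiM16}. The second, \emph{K{\aa}hrstr\"om's condition}, is that the non-zero $\theta_{x}L(w)$ are pairwise non-isomorphic. Theorem~8.16 of Ko, Mazorchuk and Mr{\dj}en \cite{KMM23} asserts that together they are also sufficient. This criterion is the bridge between Kostant's problem and the Hecke algebra. It was used to solve the problem for $\Sn_{6}$ in \cite{KMM23}, for fully commutative permutations in \cite{MMM24}, for $\Sn_{7}$ in \cite{CM25a}, and for the shapes $(n-2,1,1)$ and $(n-3,2,1)$ in \cite{CM26b}.

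Venturini then discovered a gap in the proof of sufficiency. In the corrigendum \cite{KM26}, Ko and Mazorchuk establish the criterion in each of the cases just listed, so that those classifications stand, and they leave the general case open.

In this paper we settle the general case: \emph{the criterion is false for every $n\geq10$}. For all $k,l\geq 2$ we construct a Kostant negative permutation in $\Sn_{2(k+l+1)}$ which satisfies both conditions, and parabolic induction gives the remaining ranks. The smallest example is the left cell of the involution
\[ (1,6)(2,7)(4,9)(5,10)\in\Sn_{10}. \]
Thus the gap cannot be filled. In particular, K{\aa}hrstr\"om's condition does not imply positivity, even for modules on which all the indecomposability statements hold. We do not classify the Kostant positive permutations, and we do not know whether the criterion holds for $n=8,9$.

The two conditions constrain the homomorphisms $\theta_{x}L(w)\rightarrow\theta_{x'}L(w)$ only in degree zero. We use the $\mathfrak{sl}_{2}$-categorification of \cite{CR08}, and the crystal described in \cite{BK08}, to construct a homomorphism of degree one which cannot come from a natural transformation. The harder part is to verify the two conditions for all $x$. As in \cite{CMZ19,CM25a}, Koszul duality turns this into a question about a single projective functor applied to all simple modules. In our case this functor is a product of three divided powers. We sort the simple modules into four types, and show that the action of the centre on the output recovers the type. Three of the types reduce to fully commutative permutations, and the fourth is treated by a socle computation. No computer calculations are needed.

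Section~\ref{s2} fixes notation and gathers the results we rely on. Section~\ref{s3} introduces the permutations and identifies their Koszul dual functors. The two conditions are verified in Section~\ref{s4}. In Section~\ref{s5} we prove Kostant negativity and deduce the main result, Theorem~\ref{Thm:Main}.

\section{Preliminaries}\label{s2}

\subsection{Symmetric Group}

We follow the conventions of \cite{CM25a}. Thus $S_{n}=\{s_{1},\dots,s_{n-1}\}$ is the set of simple reflections, $D_{L}$ and $D_{R}$ are the descent sets, $\leq$ is the Bruhat order, and $w_{0}$ is the longest element. For $I\subset S_{n}$, the parabolic subgroup $\Sn_{n}(I)$ has longest element $w_{0}^{I}$. Permutations are identified with their one-line notation, and $[a,b]:=\{a,a+1,\dots,b\}$.

The Kazhdan-Lusztig orders $\leq_{L},\leq_{R}$ have $e$ as their minimum. Left and right cells are the fibres of the recording and insertion tableaux respectively. Lusztig's function takes the value $\mathbf{a}(w)=\sum_{i}(i-1)\lambda_{i}$ on permutations of shape $\lambda$. We need the following facts, see \cite{KL79,Lu03}.
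\begin{itemize}
\item If $x\leq_{R}y$, then $D_{L}(x)\subset D_{L}(y)$ and $\mathbf{a}(x)\leq\mathbf{a}(y)$. If moreover $\mathbf{a}(x)=\mathbf{a}(y)$, then $x\sim_{R}y$.
\item If $I\subset D_{R}(x)$, then $\mathbf{a}(x)\geq\ell(w_{0}^{I})$.
\item The symmetric Kazhdan-Lusztig function $\mu$ satisfies $\mu(x,y)=\mu(w_{0}x,w_{0}y)$, and
\begin{equation}\label{Eq:Mu}
x<y,\quad \mu(x,y)\neq0,\quad s\in D_{L}(y)\setminus D_{L}(x)\quad\implies\quad y=sx.
\end{equation}
\end{itemize}

\subsection{Category $\cO$ and Projective Functors}

The principal block $\cO_{0}$ has simple, Verma and indecomposable projective modules $L(w)$, $\Delta(w)$ and $P(w)$, see \cite{Hu08}. By \cite{BG80}, a projective functor is determined up to isomorphism by its action on the Grothendieck group. The indecomposable projective endofunctors of $\cO_{0}$ are the $\theta_{x}$, where $\theta_{x}\Delta(e)\cong P(x)$. The functors $\theta_{x}$ and $\theta_{x^{-1}}$ are biadjoint, and
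\begin{equation}\label{Eq:NonZero}
\theta_{x}L(y)\neq0\iff x\leq_{R}y^{-1}.
\end{equation}
Every composition factor $L(z)$ of $\theta_{x}L(y)$ satisfies $z\leq_{R}y$. Hence, by adjunction,
\begin{equation}\label{Eq:SocleCell}
L(z)\subset\theta_{x}L(y)\implies z\sim_{R}y.
\end{equation}
If $s\in D_{R}(y)\setminus D_{R}(z)$, then $[\theta_{s}L(y):L(z)]=\mu(y,z)$. These facts are collected in \cite[Section~2]{CM25a}.

All of the above lifts to the graded category $\cO_{0}^{\mathbb{Z}}$, see \cite{St03}, where the modules $\theta_{x}L(y)$ are self-dual. A graded module is indecomposable if and only if its underlying module is, and in this case its grading is unique up to shift. So, for indecomposable modules of the form $\theta_{x}L(y)$, graded and ungraded isomorphism agree. The degree one part of $\Hom(P(x),P(x'))$ has dimension $\mu(x,x')$.

\subsection{Kostant's Problem}

For $w\in\Sn_{n}$ we consider three truth values:
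\begin{itemize}
\item $\mathsf{K}(w)$, for ``$w$ is Kostant positive'';
\item $\mathsf{KM}(\star,w)$, for ``each $\theta_{x}L(w)$ is indecomposable or zero'';
\item $\mathsf{Kh}(w)$, for ``the non-zero $\theta_{x}L(w)$ are pairwise non-isomorphic in $\cO_{0}^{\mathbb{Z}}$''.
\end{itemize}
Each is constant on left cells, by \cite[Theorem~61]{MS08}, \cite[Proposition~2]{CMZ19} and \cite[Proposition~22]{CM25b} respectively. The criterion of \cite[Theorem~8.16]{KMM23} is the equality
\begin{equation}\label{Eq:Criterion}
\mathsf{K}(w)=\mathsf{Kh}(w)\wedge\mathsf{KM}(\star,w).
\end{equation}
Natural transformations between projective functors, restricted to modules with the trivial central character, correspond to homomorphisms between their values at $\Delta(e)$. Evaluation at $L(w)$ therefore gives a map, homogeneous of degree zero,
\begin{equation}\label{Eq:Eval}
\Hom(P(x),P(x'))\longrightarrow\Hom(\theta_{x}L(w),\theta_{x'}L(w)).
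\end{equation}
By \cite[Subsection~2.6]{CM26a} and adjunction, $w$ is Kostant positive if and only if \eqref{Eq:Eval} is surjective for all $x,x'$. As the $P(x)$ are indecomposable and pairwise non-isomorphic, this shows that the left hand side of \eqref{Eq:Criterion} implies the right hand side.

We use two known results on positivity. Let $I\subset S_{n}$, with semi-simple Levi factor $\mathfrak{l}$. Then, by \cite[Theorem~1.1]{K10},
\begin{equation}\label{Eq:Lift}
\mathsf{K}_{\mathfrak{l}}(w)=\mathsf{K}(ww_{0}^{I}w_{0})\qquad\text{for all } w\in\Sn_{n}(I).
\end{equation}
Also, $\mathsf{K}(s_{i}s_{j})=\true$ whenever $j-i\geq3$, by \cite[Theorem~5.1]{MMM24} together with \cite[Theorem~A]{KM26}.

\subsection{Koszul Duality and Parabolic Counterparts}

\begin{defn}
A projective functor is \emph{separating} if it sends each simple module to zero or to an indecomposable module, and the non-zero images of non-isomorphic simple modules are non-isomorphic.
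\end{defn}

By \cite[Theorem~16]{Ma10}, there is a self-equivalence of the bounded derived category of $\cO_{0}^{\mathbb{Z}}$, the Koszul-Ringel duality, under which
\begin{equation}\label{Eq:Koszul}
\theta_{x}L(y)\longmapsto\theta_{y^{-1}w_{0}}L(w_{0}x^{-1})\qquad\text{for all } x,y\in\Sn_{n}.
\end{equation}
It preserves vanishing, indecomposability and isomorphism, which gives the following.

\begin{lem}\label{Lem:Koszul}
We have $\mathsf{Kh}(y)\wedge\mathsf{KM}(\star,y)=\true$ if and only if $\theta_{y^{-1}w_{0}}$ is separating.
\end{lem}

Now fix $I\subset S_{n}$ and a shortest coset representative $c$ for $\Sn_{n}/\Sn_{n}(I)$. Let $\mathcal{X}$ be the Serre subcategory of $\cO_{0}$ generated by the $L(z)$ with $z\geq c$, and $\mathcal{Y}$ the one generated by those for which, in addition, $z\notin c\,\Sn_{n}(I)$. By \cite[Theorem~37]{CMZ19}, both are stable under $\theta_{u}$ for $u\in\Sn_{n}(I)$, and there is an equivalence $\mathcal{X}/\mathcal{Y}\simeq\cO_{0}(\mathfrak{l})$ which commutes with these functors and sends $L(cv)$ to $L_{\mathfrak{l}}(v)$.

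\begin{lem}\label{Lem:Levi}
Let $u,v\in\Sn_{n}(I)$.
\begin{itemize}
\item[(a)] If $\theta_{u}L_{\mathfrak{l}}(v)$ has simple socle, then so does $\theta_{u}L(cv)$.
\item[(b)] If $\theta_{u}$ is separating on $\cO_{0}(\mathfrak{l})$, then it is separating on $\cO_{0}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $L(c'v')$ be a submodule of $\theta_{u}L(cv)$, with $c'$ a shortest representative and $v'\in\Sn_{n}(I)$. Then $c'\geq c$. By adjunction, $L(cv)$ is a composition factor of $\theta_{u^{-1}}L(c'v')$, so $c\geq c'$. Hence $c'=c$, and every simple submodule of $\theta_{u}L(cv)$ survives in $\mathcal{X}/\mathcal{Y}$. This gives (a). It also shows that every non-zero summand of $\theta_{u}L(cv)$ survives, and that a non-zero module $\theta_{u}L(cv)$ determines $c$. This gives (b).
\end{proof}

\subsection{Singular Blocks and Crystals}

From now on it is convenient to work with $\mathfrak{gl}_{n}$, and to put $\rho=(-1,\dots,-n)$. For a \emph{word} $\beta\in\mathbb{Z}^{n}$, let $L[\beta]$ and $\Delta[\beta]$ be the simple and Verma modules of highest weight $-\beta-\rho$. Thus
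\[ L(w)=L[w^{-1}]\qquad\text{and}\qquad\Delta(w)=\Delta[w^{-1}]. \]
The block $\cO_{\nu}$ containing $L[\beta]$ is determined by the multiplicities $\nu_{i}$ of the letters $i$ in $\beta$. Tensoring with a power of the determinant shifts all letters by a constant. The diagram automorphism induces a symmetry $\dagger$, which reverses a word and replaces each letter $i$ by $n+1-i$. On $\Sn_{n}$ this is conjugation by $w_{0}$.

Let $\on:\cO_{0}\rightarrow\cO_{\nu}$ be translation onto the walls. It sends $\Delta[\beta]$ to $\Delta[\bar{\beta}]$, where $\bar{\beta}$ is obtained by replacing the $\nu_{1}$ smallest letters by $1$, the next $\nu_{2}$ by $2$, and so on. It sends $L[\beta]$ to $L[\bar{\beta}]$ if each group of merged letters occurs in $\beta$ in decreasing order, and to zero otherwise. Its biadjoint $\out$ sends $\Delta[\gamma]$ to a module filtered by all the $\Delta[\beta]$ with $\bar{\beta}=\gamma$, each occurring once. The composite $\on\out$ is a direct sum of copies of the identity. By adjunction, $\out$ preserves the properties of having simple top and of having simple socle. The block $\cO_{\nu}$ will always be clear from context.

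Tensoring with the natural module $V$ and its dual gives biadjoint projective functors $e_{i}$ and $f_{i}$. On the class of $\Delta[\beta]$, the divided power $e_{i}^{(r)}$ gives the sum over all ways of changing $r$ letters $i+1$ into $i$, and $f_{i}^{(r)}$ does the opposite.

In a word $\beta$, read each $i$ as an opening bracket and each $i+1$ as a closing bracket. Let $\varepsilon_{i}$ and $\varphi_{i}$ be the numbers of unmatched letters $i+1$ and $i$ respectively. The operator $\tilde{e}_{i}$ changes the rightmost unmatched $i+1$ into $i$, and $\tilde{f}_{i}$ changes the leftmost unmatched $i$ into $i+1$. We apply this notation to the simple module $L[\beta]$ as well. For the next result, see \cite[Proposition~5.20 and Subsection~7.4]{CR08} and \cite[Chapter~4]{BK08}.

\begin{prop}\label{Prop:Crystal}
Let $S$ be a simple module and $\varepsilon=\varepsilon_{i}(S)$. Then $e_{i}^{(r)}S=0$ for $r>\varepsilon$. For $r\leq\varepsilon$, the module $e_{i}^{(r)}S$ has simple top and simple socle, both isomorphic to $\tilde{e}_{i}^{\,r}S$, and this composition factor has multiplicity $\binom{\varepsilon}{r}$. Moreover, $e_{i}^{(\varepsilon)}S$ is simple. The same holds for $f_{i}$ and $\varphi_{i}$.
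\end{prop}

Note that $\varepsilon_{i}\geq\nu_{i+1}-\nu_{i}$ and $\varphi_{i}\geq\nu_{i}-\nu_{i+1}$ on $\cO_{\nu}$. Consequently,
\begin{equation}\label{Eq:Swap}
\text{a divided power which interchanges $\nu_{i}$ and $\nu_{i+1}$ kills no non-zero module.}
\end{equation}

\subsection{The Centre}

For a polynomial $h$, let $p_{h}$ be the central element of $\mathcal{U}(\mathfrak{gl}_{n})$ which acts on $\Delta[\beta]$ by $\sum_{j}h(\beta_{j})$, for all $\beta\in\mathbb{C}^{n}$. Only finitely many blocks and letters will occur in any argument. Choose $h_{j}$ which agrees, to sufficiently high order, with $t\mapsto t-j$ at the letter $j$, and with $0$ at every other such letter. We put $\zeta_{j}:=p_{h_{j}}$. This element annihilates the simple modules in our blocks. A central element is said to \emph{commute} with a functor $F$ if $F$ takes its action on $N$ to its action on $FN$. The following facts are standard, and we recall where they come from.

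\begin{lem}\label{Lem:Centre}
The following hold:
\begin{itemize}
\item[(a)] The elements $\zeta_{i}+\zeta_{i+1}$ and $\zeta_{j}$, for $j\neq i,i+1$, commute with $e_{i}^{(r)}$ and $f_{i}^{(r)}$. The functors $\on$ and $\out$ intertwine $\zeta_{i}$ with the sum of the $\zeta_{j}$ over the letters $j$ merged into $i$.
\item[(b)] Let $S$ be simple. If $\varepsilon_{i}(S)=r+1$, then $\zeta_{i}^{r}\neq0$ and $\zeta_{i}^{r+1}=0$ on $e_{i}^{(r)}S$. If $\varphi_{i}(S)=r+1$, then the same holds for $\zeta_{i+1}$ on $f_{i}^{(r)}S$.
\item[(c)] The $\zeta_{j}$ act on $\cO_{0}^{\mathbb{Z}}$ homogeneously of degree two.
\item[(d)] If $N\in\cO_{\nu}$ with $\nu_{i}=\nu_{i+1}=1$, and $e_{i}N=0$, then $\zeta_{i}=\zeta_{i+1}$ on $N$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X$ be the Casimir operator on $N\otimes V$, normalised so that $e_{i}N$ is its generalised eigenspace for $i+1$. Then $p_{h}$ acts on $N\otimes V$ as $p_{h}\otimes1+h(X-1)-h(X)$. Indeed, this is an identity in $\mathcal{U}(\mathfrak{gl}_{n})\otimes\mathsf{End}(V)$, and it holds on generic Verma modules. So, with $\xi:=X-(i+1)$,
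\[ \zeta_{j}|_{e_{i}N}=e_{i}(\zeta_{j}|_{N})+(\delta_{j,i}-\delta_{j,i+1})\,\xi. \]
There is a similar formula for $f_{i}$. This proves (a), as $\on$ and $\out$ are composites of divided powers. It also shows that $\zeta_{i}$ acts on $e_{i}^{(r)}S$ as the sum of the $r$ operators $\xi$. By \cite[Proposition~5.20 and Subsection~3.3]{CR08}, the endomorphism algebra of $e_{i}^{(r)}S$ is the cohomology ring of the Grassmannian of $r$-planes in $\mathbb{C}^{r+1}$, with this sum as its generator. This proves (b).

By \cite{So90}, the centre of $\cO_{0}$ is the coinvariant algebra $C$, and the $\zeta_{j}$ are, up to a common sign, its standard generators. This gives (c). The functor $\theta_{s_{i}}$ corresponds to the bimodule $C\otimes_{C^{s_{i}}}C$, and multiplication by $\zeta_{i}-\zeta_{i+1}$ on $C$ factors through this bimodule. Hence $\zeta_{i}-\zeta_{i+1}$ factors through $\theta_{s_{i}}$, see also \cite{Ba01}. This proves (d) for $\cO_{0}$, and the general case follows by applying $\out$.
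\end{proof}

\section{A Family of Permutations}\label{s3}

Fix $m\geq 3$ and put $n=2m+2$. For finite sets $A,B,C$ of integers, let $(A\,|\,B\,|\,C)$ be the word which lists $A$, then $B$, then $C$, each in increasing order.

\begin{defn}\label{Defn:Family}
For $0\leq k,l\leq m-1$, put $p:=m+1-k$ and $q:=m+2+l$. We define $\beta_{k,l}$ and $y_{k,l}$ in $\Sn_{n}$ by
\[ \beta_{k,l}:=\big(\,[m+2,n]\setminus\{q\}\ \big|\ \{p,q\}\ \big|\ [1,m+1]\setminus\{p\}\,\big),\qquad y_{k,l}:=\beta_{k,l}^{-1}. \]
\end{defn}

Thus $L(y_{k,l})=L[\beta_{k,l}]$, and $\beta_{k,l}^{\dagger}=\beta_{l,k}$.

\begin{ex}\label{Ex:Ten}
For $m=4$ we have $\beta_{2,2}=(6,7,9,10\,|\,3,8\,|\,1,2,4,5)$. The recording tableau of $y_{2,2}$ is
\[ \begin{ytableau}1&2&4&5\\3&7&8&10\\6&9\end{ytableau}\,, \]
so the involution in its left cell is $(1,6)(2,7)(4,9)(5,10)$.
\end{ex}

Consider the blocks with letters $1,2,3,4$ and the functors
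\[ \cO_{(m-k,\,k+1,\,l+1,\,m-l)}\xrightarrow{\ e_{1}^{(k)}f_{3}^{(l)}\ }\cO_{(m,1,1,m)}\xrightarrow{\ e_{2}\ }\cO_{(m,2,0,m)}. \]
We denote the composite by $\Theta_{k,l}$. Since $e_{1}$ and $f_{3}$ commute, we have
\begin{equation}\label{Eq:Factor}
\Theta_{k,l}\cong\Theta_{k,0}\,f_{3}^{(l)}\cong\Theta_{0,l}\,e_{1}^{(k)}.
\end{equation}
Put $\sigma:=s_{m+1}$, $J:=S_{n}\setminus\{\sigma\}$ and $u_{k,l}:=y_{k,l}^{-1}w_{0}$. The word $u_{k,l}$ is the reverse of $\beta_{k,l}$, and $u'_{k,l}:=u_{k,l}\sigma$ belongs to $\Sn_{n}(J)$.

\begin{lem}\label{Lem:Functor}
We have $\theta_{u_{k,l}}\cong\out\Theta_{k,l}\on\cong\theta_{\sigma}\theta_{u'_{k,l}}$. Moreover, $\Delta(e)$ occurs exactly once in a Verma flag of $P(u'_{k,l})$.
\end{lem}

\begin{proof}
Let $\theta':=\out e_{1}^{(k)}f_{3}^{(l)}\on$. In the word of $\on\Delta(e)$, the letter $2$ occupies the positions $[p,m+1]$, and the letter $3$ occupies the positions $[m+2,q]$. Exactly one of each is left unchanged by $e_{1}^{(k)}f_{3}^{(l)}$. So the projective module $\theta'\Delta(e)$ is filtered by the $\Delta(z)$, each occurring once, where
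\[ z\in\Sn_{n}(J),\qquad z(m+1)\geq p,\qquad z(m+2)\leq q. \]
These $z$ form the Bruhat interval $[e,u'_{k,l}]$. Hence $P(u'_{k,l})$ is a summand of $\theta'\Delta(e)$. As $P(u'_{k,l})$ already contains $\Delta(z)$ for every $z$ in this interval, we get $\theta'\cong\theta_{u'_{k,l}}$.

Next, $\out e_{2}\cong\theta_{\sigma}\out$ on $\cO_{(m,1,1,m)}$, so $\out\Theta_{k,l}\on\cong\theta_{\sigma}\theta'$. This functor sends $\Delta(e)$ to a module filtered by the $\Delta(z)$ and $\Delta(z\sigma)$, with $z$ as above. These elements exhaust $[e,u_{k,l}]$ without repetition, so the same argument identifies the functor with $\theta_{u_{k,l}}$.
\end{proof}

The members of the family with $k=0$ or $l=0$ are covered by known results.

\begin{lem}\label{Lem:Boundary}
For $2\leq k\leq m-1$, the functors $\theta_{u_{k,0}}$ and $\theta_{u_{0,k}}$ are separating.
\end{lem}

\begin{proof}
Let $I=S_{n}\setminus\{s_{m}\}$, so that $\Sn_{n}(I)=\Sn_{m}\times\Sn_{m+2}$. Then $y_{k,0}=(e,v)w_{0}^{I}w_{0}$, where $v^{-1}\in\Sn_{m+2}$ is the word consisting of $p$, then $m+2$, then the other letters in increasing order. The recording tableau of $v$ has two rows, the second being $\{p,m+2\}$. Thus $v\sim_{L}s_{m-k}s_{m+1}$, which is Kostant positive since $k\geq2$. By \eqref{Eq:Lift}, the permutation $y_{k,0}$ is Kostant positive. By symmetry, so is $y_{0,k}$. The claim now follows from the valid implication in \eqref{Eq:Criterion} and Lemma~\ref{Lem:Koszul}.
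\end{proof}

\section{Indecomposability and K{\aa}hrstr\"om's Condition}\label{s4}

Throughout this section $2\leq k,l\leq m-1$, and we write $\Theta$, $u$ and $u'$ for $\Theta_{k,l}$, $u_{k,l}$ and $u'_{k,l}$. Our aim is to show that $\theta_{u}$ is separating.

A simple module $M$ in $\cO_{(m-k,k+1,l+1,m-l)}$ satisfies $\varepsilon_{1}(M)\leq k+1$ and $\varphi_{3}(M)\leq l+1$. We call $M$ \emph{left full} if $\varepsilon_{1}(M)=k+1$, and \emph{right full} if $\varphi_{3}(M)=l+1$. The first condition says that, in the word of $M$, all letters $2$ precede all letters $1$. The second says that all letters $4$ precede all letters $3$. Both conditions can be read off from $\Theta M$.

\begin{lem}\label{Lem:Detect}
Let $M$ be simple with $\varepsilon_{1}(M)\geq k$ and $\varphi_{3}(M)\geq l$. Then $M$ is left full if and only if $\zeta_{1}\Theta M\neq0$, and $M$ is right full if and only if $\zeta_{4}\Theta M\neq0$.
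\end{lem}

\begin{proof}
We prove the first claim, the second being symmetric. If $M$ is not left full, then $e_{1}^{(k)}M$ is simple, and so is killed by $\zeta_{1}$. Since $\zeta_{1}$ commutes with $f_{3}^{(l)}$ and $e_{2}$, it kills $\Theta M$.

Now let $M$ be left full, and put $Y:=f_{3}^{(l)}M$ and $N:=e_{1}^{(k)}Y$. Assume, for a contradiction, that $\zeta_{1}\Theta M=0$. Then $e_{2}(\zeta_{1}N)=0$, so $\zeta_{1}(\zeta_{2}-\zeta_{3})$ kills $N$ by Lemma~\ref{Lem:Centre}(d). By Lemma~\ref{Lem:Centre}(a), both $\zeta_{1}+\zeta_{2}$ and $\zeta_{3}+\zeta_{4}$ kill $N$, because they kill $M$. Hence
\[ \zeta_{1}^{2}=\zeta_{1}\zeta_{4}\qquad\text{on }N. \]
Let $r\geq0$ be maximal such that $\zeta_{4}^{r}Y\neq0$. As $\zeta_{4}$ commutes with $e_{1}^{(k)}$, we have $\zeta_{4}^{r+1}N=0$, and therefore $\zeta_{1}^{2}\zeta_{4}^{r}N=0$.

On the other hand, $\zeta_{4}^{r}Y$ contains the simple socle $M':=\tilde{f}_{3}^{\,l}M$ of $Y$. The words of $M$ and $M'$ have the same letters $1$ and $2$ in the same places, so $\varepsilon_{1}(M')=k+1$. Since $k\geq2$, Lemma~\ref{Lem:Centre}(b) gives
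\[ \zeta_{1}^{2}\zeta_{4}^{r}N=\zeta_{1}^{2}\,e_{1}^{(k)}(\zeta_{4}^{r}Y)\supset\zeta_{1}^{2}\,e_{1}^{(k)}M'\neq0. \]
This is the desired contradiction.
\end{proof}

If $M=\on L(z)$ is both left and right full, then the letters $[1,m+1]$ occur in $z^{-1}$ in decreasing order, and so do the letters $[m+2,n]$. In other words, $J\subset D_{R}(z)$.

\begin{lem}\label{Lem:BothFull}
If $J\subset D_{R}(z)$, then $\theta_{u}L(z)$ is indecomposable or zero. Moreover, $z$ is the only element of its right cell whose right descent set contains $J$.
\end{lem}

\begin{proof}
We have $D_{R}(w_{0}z)\subset\{\sigma\}$. So $w_{0}z$ has shape $(n-j,j)$ for some $j\geq0$, and the second row of its recording tableau is $[m+2,m+1+j]$. The recording tableau is thus determined by the shape. Since multiplication by $w_{0}$ permutes the right cells, the second claim follows.

By \eqref{Eq:Koszul}, the module $\theta_{u}L(z)$ corresponds to $\theta_{x}L(y_{k,l})$, where $x=(w_{0}z)^{-1}$. If $j\leq1$, then $x=e$ or $x\sim_{R}\sigma$. The functors $\theta_{e}$ and $\theta_{\sigma}$ send all simple modules to indecomposable modules or zero, and this property is constant on right cells, see \cite[Proposition~2.2(a)]{CM25a} and \cite{CMZ19}. So we may assume $j\geq2$. We show that the socle of $\theta_{u}L(z)$ has length at most one.

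Let $\mathfrak{l}$ be the Levi factor for $J$. The module $T:=\theta_{u'}L_{\mathfrak{l}}(w_{0}^{J})$ is tilting. Its socle is a sum of copies of the simple Verma module $L_{\mathfrak{l}}(w_{0}^{J})$, and their number is the multiplicity of this module in a Verma flag of $T$. By Lemma~\ref{Lem:Functor}, the multiplicity is one. As $z$ is the longest element of $z\Sn_{n}(J)$, Lemma~\ref{Lem:Levi}(a) shows that $N:=\theta_{u'}L(z)$ has simple socle. By adjunction, this socle is $L(z)$: indeed, it is some $L(z'')$ with $z''\in z\Sn_{n}(J)$, whose image in $\cO_{0}(\mathfrak{l})$ is the socle of $T$.

Thus $N$ embeds into the injective envelope of $L(z)$. For any $z'$, we obtain
\begin{equation}\label{Eq:Bound}
\dim\Hom(L(z'),\theta_{u}L(z))=\dim\Hom(\theta_{\sigma}L(z'),N)\leq[\theta_{\sigma}L(z'):L(z)].
\end{equation}
By \eqref{Eq:SocleCell}, we need only consider $z'\sim_{R}z$ with $\sigma\in D_{R}(z')$. Since $\sigma\notin D_{R}(z)$, the right hand side of \eqref{Eq:Bound} is then $\mu(z,z')=\mu(w_{0}z,w_{0}z')$. This is the coefficient of $\underline{H}_{w_{0}z}$ in the product $\underline{H}_{w_{0}z'}\underline{H}_{\sigma}$ of Kazhdan-Lusztig basis elements.

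Both $w_{0}z$ and $w_{0}z'$ are fully commutative. We can therefore compute in the Temperley-Lieb quotient, where their basis elements become diagrams, see \cite{FG97}. The two diagrams have $j$ arcs in each half, and they agree in the half which records the right cell. The other half of $w_{0}z$ consists of the nested arcs
\[ (m+1,m+2),\quad(m,m+3),\quad\dots,\quad(m+2-j,m+1+j). \]
The corresponding half of $w_{0}z'$ does not contain the arc $(m+1,m+2)$. Multiplication by $\underline{H}_{\sigma}$ creates this arc and joins the two strands which ended at $m+1$ and $m+2$, giving a single diagram with coefficient one. Suppose that this diagram is $w_{0}z$. The two strands are not both through strands, as the number of arcs is unchanged. The joined strand borders the region just outside $(m+1,m+2)$, so it is the arc $(m,m+3)$, because $j\geq2$. Hence the half diagram of $w_{0}z'$ consists of $(m,m+1)$, $(m+2,m+3)$ and the $j-2$ outer arcs above. This determines $z'$. So the sum of \eqref{Eq:Bound} over all $z'$ is at most one.
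\end{proof}

\begin{prop}\label{Prop:Separating}
For $2\leq k,l\leq m-1$, the functor $\theta_{u_{k,l}}$ is separating. Consequently, $\mathsf{Kh}(y_{k,l})=\mathsf{KM}(\star,y_{k,l})=\true$.
\end{prop}

\begin{proof}
Suppose that $\theta_{u}L(z)\neq0$ and put $M:=\on L(z)$. By Lemma~\ref{Lem:Functor}, we have $\theta_{u}L(z)\cong\out\Theta M$. In particular, $M$ is simple, $\varepsilon_{1}(M)\geq k$ and $\varphi_{3}(M)\geq l$. Suppose also that $\theta_{u}L(z')\cong\theta_{u}L(z)$, and put $M':=\on L(z')$. We have to show that $\theta_{u}L(z)$ is indecomposable and that $z=z'$.

Applying $\on$ and the Krull-Schmidt theorem gives $\Theta M\cong\Theta M'$. By Lemma~\ref{Lem:Detect}, $M$ is left (respectively right) full if and only if $M'$ is. There are three cases to consider.

\textbf{Case} (1): $M$ and $M'$ are not right full. Then $f_{3}^{(l)}M=\tilde{f}_{3}^{\,l}M$ is simple, and hence of the form $\on L(z_{1})$. Similarly, $f_{3}^{(l)}M'=\on L(z_{1}')$. By \eqref{Eq:Factor} and Lemma~\ref{Lem:Functor},
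\[ \theta_{u}L(z)\cong\theta_{u_{k,0}}L(z_{1})\qquad\text{and}\qquad\theta_{u}L(z')\cong\theta_{u_{k,0}}L(z_{1}'). \]
By Lemma~\ref{Lem:Boundary}, these modules are indecomposable and $z_{1}=z_{1}'$. Applying $\tilde{e}_{3}^{\,l}$, we get $M\cong M'$, and so $z=z'$.

\textbf{Case} (2): $M$ and $M'$ are not left full. The same argument applies, with $e_{1}^{(k)}$ and $\theta_{u_{0,l}}$ in place of $f_{3}^{(l)}$ and $\theta_{u_{k,0}}$.

\textbf{Case} (3): $M$ and $M'$ are both left and right full. Then $D_{R}(z)$ and $D_{R}(z')$ contain $J$, and $z\sim_{R}z'$ by \eqref{Eq:SocleCell}. Both claims follow from Lemma~\ref{Lem:BothFull}.

The last assertion now follows from Lemma~\ref{Lem:Koszul}.
\end{proof}

\section{Kostant's Problem}\label{s5}

We now assume that $k,l\geq2$ and
\[ m=k+l. \]
Then $p=l+1$ and $q=m+2+l$. We write $\beta:=\beta_{k,l}$ and $L:=L[\beta]=L(y_{k,l})$. The plan is to translate $L$ into one singular block along two different routes, and to compare the results.

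\subsection{Two Smaller Right Cells}

Consider the permutations
\begin{align*}
\beta^{+}&:=\big(\,[m+2,n]\ \big|\ \{p\}\ \big|\ [1,m+1]\setminus\{p\}\,\big),\\
\beta^{-}&:=\big(\,[m+2,n]\setminus\{q\}\ \big|\ \{q\}\ \big|\ [1,m+1]\,\big).
\end{align*}
They are interchanged by applying $\dagger$ and swapping $k$ with $l$. Both have shape $(m+1,m,1)$, so
\begin{equation}\label{Eq:Descents}
\mathbf{a}(\beta^{\pm})=m+2,\qquad D_{L}(\beta^{+})=\{s_{l},\sigma\},\qquad D_{L}(\beta^{-})=\{\sigma,s_{q}\}.
\end{equation}

\begin{lem}\label{Lem:Below}
We have $\beta^{+}\leq_{R}\beta$ and $\beta^{-}\leq_{R}\beta$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $\beta^{+}$. By \eqref{Eq:NonZero}, \eqref{Eq:Koszul} and Lemma~\ref{Lem:Functor}, we must show that $\Theta_{k,l}M\neq0$, where $M=\on L[\beta^{+}w_{0}]$. This is the simple module with word
\[ 2^{k}\;1^{m-k}\;2\;4^{m-l}\;3^{l+1}, \]
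where exponents denote repetition. It has $\varepsilon_{1}=k$ and $\varphi_{3}=l+1$, so $\zeta_{4}\Theta_{k,l}M\neq0$ by Lemma~\ref{Lem:Detect}.
\end{proof}

\subsection{Two Translations}

Consider the simple modules
\begin{align*}
S&:=L\big[\,[1,m+1]\setminus\{l+1\}\ \big|\ \{1,l+1\}\ \big|\ [1,m+1]\setminus\{l+2\}\,\big],\\
S'&:=L\big[\,[1,m+1]\setminus\{l+1\}\ \big|\ \{1,l+2\}\ \big|\ [1,m+1]\setminus\{l+2\}\,\big].
\end{align*}
Let $\cO_{\nu}$ be the block of $S$. The letter $1$ has multiplicity $3$, the letter $l+2$ has multiplicity $1$, and the other $m-1$ letters have multiplicity $2$. In the word of $S'$, the letters $l+1$ and $l+2$ form the subword $(l+2,l+2,l+1)$. Thus
\begin{equation}\label{Eq:Resonance}
\varepsilon_{l+1}(S')=2\qquad\text{and}\qquad\tilde{e}_{l+1}S'=S.
\end{equation}

\begin{lem}\label{Lem:Routes}
There are projective functors $\psi^{\pm}:\cO_{0}\rightarrow\cO_{\nu}$ such that
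\[ \psi^{+}L\cong S,\qquad\psi^{-}L\cong e_{l+1}S',\qquad\psi^{+}L[\beta^{+}]\neq0,\qquad\psi^{-}L[\beta^{-}]\neq0. \]
\end{lem}

\begin{proof}
Let $\psi^{+}$ be the composite of the functors below, applied in the order listed. We describe their effect on the word $\beta=(A\,|\,B\,|\,C)$. At each step we will have $\varepsilon_{i}=1$ (or $\varphi_{i}=1$), so the module stays simple by Proposition~\ref{Prop:Crystal}.
\begin{itemize}
\item[(1)] Apply $e_{l}$. The letter $l+1$ of $B$ precedes the letter $l$ of $C$, and is lowered to $l$.
\item[(2)] Apply $e_{l+1},e_{l+2},\dots,e_{m}$. When $e_{i}$ is applied, the letter $i$ is absent and $i+1$ occurs only in $C$. Afterwards $C=[1,m]$.
\item[(3)] Apply $e_{l-1},e_{l-2},\dots,e_{1}$. The letters $i,i+1$ of $C$ are matched with each other, so the first letter of $B$ is lowered to $1$.
\item[(4)] For $c=m+1,m,\dots,1$ in turn, apply $e_{c},e_{c+1},\dots,e_{c+m}$. This lowers by one each of the $m+1$ letters which originally formed $[m+2,n]$, starting from the smallest. Indeed, when $e_{i}$ is applied, the moving letter $i+1$ precedes every other occurrence of $i$ and $i+1$, and the only other possible $i+1$ is matched inside $C$. The result is
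\[ \big(\,[1,m+1]\setminus\{l+1\}\ \big|\ \{1,l+1\}\ \big|\ [1,m]\,\big). \]
\item[(5)] Apply $f_{m},f_{m-1},\dots,f_{l+2}$. The letters $i,i+1$ of $A$ are matched with each other, so $C$ becomes $[1,m+1]\setminus\{l+2\}$. The result is the word of $S$.
\end{itemize}
The reasoning in (1)--(4) applies unchanged to $\beta^{+}$, and turns it into $([1,m+1]\,|\,\{1\}\,|\,[1,m])$. Each functor in (5) interchanges two multiplicities. So $\psi^{+}L[\beta^{+}]\neq0$ by \eqref{Eq:Swap}.

To construct $\psi^{-}$, take the functor $\psi^{+}$ for the pair $(l,k)$, conjugate it by $\dagger$, and then lower all letters by $m+1$. The resulting projective functor does not kill $L[\beta^{-}]$. Since $m-k=l$, it sends $L$ to the simple module with word
\[ \big(\,[1,m+1]\setminus\{l\}\ \big|\ \{l+1,m+1\}\ \big|\ [1,m+1]\setminus\{l+1\}\,\big). \]
Here $m+1$ belongs to all three sets. In general, if $i+1$ belongs to all three sets and $i$ belongs to $3-r$ of them, then every $i$ is matched with its neighbour. So $\varepsilon_{i}=r$, and $e_{i}^{(r)}$ yields the simple module obtained by applying the transposition $(i,i+1)$ to each set. Doing this for $i=m,m-1,\dots,1$ produces $S'$. Finally, apply $e_{l+1}$, and let $\psi^{-}$ be the total composite. Each of these last functors interchanges two multiplicities, so $\psi^{-}L[\beta^{-}]\neq0$ by \eqref{Eq:Swap}.
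\end{proof}

\begin{ex}
For $k=l=2$, the two routes take $(6,7,9,10\,|\,3,8\,|\,1,2,4,5)$ to
\[ S=L[1,2,4,5\,|\,1,3\,|\,1,2,3,5]\qquad\text{and}\qquad S'=L[1,2,4,5\,|\,1,4\,|\,1,2,3,5], \]
and $S$ is the top of $e_{3}S'$.
\end{ex}

\subsection{A Homomorphism of Degree One}

\begin{prop}\label{Prop:Negative}
If $k,l\geq2$ and $m=k+l$, then $\mathsf{K}(y_{k,l})=\false$.
\end{prop}

\begin{proof}
Put $N^{+}:=\out S$ and $N^{-}:=\out e_{l+1}S'$, so that $N^{\pm}\cong\out\psi^{\pm}L$. By Proposition~\ref{Prop:Crystal}, both modules have simple top and simple socle. In particular, they are indecomposable.

We first identify them as translates of $L$ by indecomposable functors. Let $I\subset S_{n}$ be the set of walls for $\nu$. Then $\Sn_{n}(I)\cong\Sn_{3}\times\Sn_{2}^{m-1}$, so $\ell(w_{0}^{I})=m+2$. Every summand $\theta_{x}$ of $\out\psi^{\pm}$ has $I\subset D_{R}(x)$, and hence $\mathbf{a}(x)\geq m+2$. By Lemma~\ref{Lem:Routes}, some summand $\theta_{x^{\pm}}$ does not kill $L[\beta^{\pm}]$. By \eqref{Eq:NonZero} we have $x^{\pm}\leq_{R}\beta^{\pm}$, and \eqref{Eq:Descents} forces $x^{\pm}\sim_{R}\beta^{\pm}$. Lemma~\ref{Lem:Below} now shows that $\theta_{x^{\pm}}L\neq0$. As this is a summand of $N^{\pm}$, we conclude that
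\[ \theta_{x^{\pm}}L\cong N^{\pm},\qquad D_{L}(x^{+})=\{s_{l},\sigma\},\qquad D_{L}(x^{-})=\{\sigma,s_{q}\}. \]

Next we construct a homomorphism. By \eqref{Eq:Resonance} and Proposition~\ref{Prop:Crystal}, $S$ occurs exactly twice in $e_{l+1}S'$, as the top and as the socle. By Lemma~\ref{Lem:Centre}(b), the element $\zeta_{l+1}$ acts on $e_{l+1}S'$ as a non-zero nilpotent endomorphism. Its image has top $S$ and socle $S$, and contains $S$ only once, so it is the socle. Applying $\out$ and Lemma~\ref{Lem:Centre}(a),(c), we obtain a central element $\zeta$ of degree two such that $\zeta N^{-}\cong N^{+}$.

The graded module $\theta_{x^{-}}L$ is self-dual, say with top in degree $-b$ and socle in degree $b$. Then $\zeta\theta_{x^{-}}L$ has top in degree $-b+2$ and socle in degree $b$. Up to a shift it is $\theta_{x^{+}}L$, and the latter is self-dual, so its top lies in degree $-b+1$. Thus multiplication by $\zeta$ gives a surjection
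\[ \theta_{x^{-}}L\longrightarrow\theta_{x^{+}}L \]
which is homogeneous of degree one.

If $y_{k,l}$ were Kostant positive, this surjection would lie in the image of \eqref{Eq:Eval}, and so $\mu(x^{-},x^{+})\neq0$. Suppose that $x^{+}<x^{-}$. Then $x^{-}=s_{q}x^{+}$ by \eqref{Eq:Mu}. As $s_{l}$ commutes with $s_{q}$ and lies in $D_{L}(x^{+})$, it also lies in $D_{L}(x^{-})$, which is false. The case $x^{-}<x^{+}$ is excluded in the same way, with the roles of $s_{l}$ and $s_{q}$ swapped. Hence $y_{k,l}$ is Kostant negative.
\end{proof}

We can now answer the question left open in \cite{KM26}.

\begin{thm}\label{Thm:Main}
For every $n\geq10$, there is an involution $d\in\Sn_{n}$ such that
\[ \mathsf{KM}(\star,d)=\true,\qquad\mathsf{Kh}(d)=\true\qquad\text{and}\qquad\mathsf{K}(d)=\false. \]
More precisely, let $k,l\geq2$, $m=k+l$ and $n\geq2m+2$. View $y_{k,l}\in\Sn_{2m+2}$ as an element of $\Sn_{n}(I)$, where $I=\{s_{1},\dots,s_{2m+1}\}$. Then the three equalities hold on the whole left cell of $y_{k,l}w_{0}^{I}w_{0}$. In particular, the criterion \eqref{Eq:Criterion} fails for every $n\geq10$.
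\end{thm}

\begin{proof}
Put $w:=y_{k,l}w_{0}^{I}w_{0}$. By Proposition~\ref{Prop:Negative} and \eqref{Eq:Lift}, we have $\mathsf{K}(w)=\false$. Next,
\[ w^{-1}w_{0}=(w_{0}w_{0}^{I})\,(y_{k,l}^{-1}w_{0}^{I})\,(w_{0}w_{0}^{I})^{-1}, \]
and conjugation by $w_{0}w_{0}^{I}$ sends $s_{i}\in I$ to $s_{i+n-2m-2}$. So $w^{-1}w_{0}$ is the copy of $u_{k,l}$ in the parabolic subgroup which permutes the last $2m+2$ letters. By Proposition~\ref{Prop:Separating} and Lemma~\ref{Lem:Levi}(b), the functor $\theta_{w^{-1}w_{0}}$ is separating. By Lemma~\ref{Lem:Koszul}, we get $\mathsf{Kh}(w)=\mathsf{KM}(\star,w)=\true$.

All three truth values are constant on left cells, and every left cell contains an involution. The choice $k=l=2$ covers all $n\geq10$.
\end{proof}

\end{document}
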